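\documentclass[leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\M}{\mathcal M}
\newcommand{\Lie}{\mathcal L}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\na}{\mathsf a}
\newcommand{\nbb}{\mathsf b}
\newcommand{\nc}{\mathsf c}
\newcommand{\nd}{\mathsf d}

\begin{document}
\title{\Large\bf Well-Posedness for the Inflow-Outflow Problem of Incompressible Ideal Magnetohydrodynamics}
\author{Claude}
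\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local well-posedness in Sobolev spaces for the incompressible ideal magnetohydrodynamics equations in a bounded domain whose boundary is crossed by the fluid or by the magnetic field. Each boundary component may be a super-Alfv\'enic inlet or outlet, a sub-Alfv\'enic surface, or a wall. We project the Els\"asser variables onto divergence-free tangent fields and treat Faraday's law on the boundary as an evolution equation for the normal magnetic field. This equation is parabolic of order one under an explicit sign condition. If the sign is reversed, generic compatible perturbations of a constant state in a channel have no solution.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Omega$ be a smooth bounded connected domain in $\R^d$, $d\ge2$, or the channel $\T^{d-1}\times(0,1)$, $\T=\R/2\pi\mathbb Z$. We consider the incompressible ideal magnetohydrodynamics (MHD) equations
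\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\D_tu+u\cdot\nb u+\nb p=B\cdot\nb B,\\
&\D_tB+u\cdot\nb B=B\cdot\nb u,\\
&\dv u=\dv B=0,\qquad (u,B)|_{t=0}=(u_0,B_0),
\end{aligned}\right.
\end{equation}
when the plasma or the field lines pass through $\G=\D\Omega$. The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$. We write $n$ for the outer unit normal, and $v_n=v\cdot n$, $v_\tau=v-v_nn$.

The mass flux is always prescribed:
\begin{equation}\label{flux}
u_n=g\ \text{ on }\G,\qquad \int_\G g=0.
\end{equation}
Two facts limit what else can be prescribed. First, Alfv\'en waves travel with the velocities $u\pm B$, so the number of entering families depends on how $g$ compares with $|B_n|$. Second, the normal component of the induction equation is Faraday's law on $\G$ (see \eqref{A.far}):
\begin{equation}\label{far}
\D_tB_n+\dv_\G J=0,\qquad J:=B_nu_\tau-u_nB_\tau .
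\end{equation}
For $d=3$ we have $J=E\times n$, where $E=-u\times B$ is the electric field. We let each component of $\G$ have one of the following types.
\begin{equation}\label{bc}
\begin{array}{llll}
&\text{regime}&&\text{further conditions}\\[2pt]
\text{(W)}&\text{wall}&g=0&B_n=0\\
\text{(I)}&\text{super-Alfv\'enic inlet}&g<-|B_n|&B_n=h^*,\ u_\tau=U^*,\ B_\tau=B^*\\
\text{(O)}&\text{super-Alfv\'enic outlet}&g>|B_n|&\text{none}\\
\text{(E)}&\text{sub-Alfv\'enic}&|g|<|B_n|&B_n=h^*,\ J=J^*\\
\text{(M)}&\text{sub-Alfv\'enic}&|g|<|B_n|&A_\tau=G
\end{array}
\end{equation}
Here $A=(1-\theta)u+\theta\sigma B$, and $\sigma=\pm1$ is the sign of $B_0\cdot n$. The boundary data, namely the functions $g,h^*,\theta$ and the tangent fields $U^*,B^*,J^*,G$, are smooth for $0\le t\le1$. On (I) and (E) they are required to satisfy \eqref{far}. The condition $B_n=h^*$ is then only a restriction on $B_0$, since \eqref{far} propagates it.

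Type (E) includes perfectly conducting surfaces, porous or not, and in particular the line-tying condition $u=0$. Type (M) includes the prescription of the tangential velocity ($\theta=0$), of the entering Alfv\'en wave ($\theta=\frac12$) and of the tangential magnetic field ($\theta=1$). On (M) we require that $A$ point out of the domain:
\begin{equation}\label{sign}
\mu:=A\cdot n=(1-\theta)u_n+\theta|B_n|>0 .
\end{equation}
This is automatic for $\frac12\le\theta\le1$, and for $\theta=0$ it means outflow. Type (E) is the borderline case $\mu\equiv0$.

We prove that \eqref{mhd}, \eqref{flux}, \eqref{bc} has a unique local solution in $C([0,T];H^m)$ for every integer $m>d/2+1$ and all compatible $H^m$ data satisfying \eqref{sign} (Theorem \ref{main}). No smallness or analyticity is assumed. We also prove that, near any constant state in a channel with $\mu<0$, generic compatible data have no $H^m$ solution (Theorem \ref{ill}). Thus the velocity can be prescribed at a sub-Alfv\'enic outlet but not, in general, at a sub-Alfv\'enic inlet, although the number of conditions is correct in both cases. For the Euler equations it is at the inlet that the velocity can be prescribed.

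The main obstacle is \eqref{far}. If the equations for $u+B$ and $u-B$ are solved with separately prescribed normal components, they have two different pressures, and a harmonic gradient appears in the induction equation. So on (O) and (M) the function $B_n$ must be left unknown, and then the pressure does work on the boundary at top order. We separate the potential parts of $u\pm B$ from their Leray projections. Up to terms that are small for short time, the system becomes triangular. The traces of the outgoing projections are bounded by the initial data. They drive a first-order parabolic equation for $B_n$, with diffusion coefficient $\mu$ on (M) and $g$ on (O). Finally, $B_n$ and the outgoing traces determine the incoming ones.

For the Euler equations, the flow-through problem goes back to Yudovich \cite{Y}. Local solutions with prescribed inflow velocity were constructed by Antontsev, Kazhikhov and Monakhov \cite[Chapter 4]{AKM}. Petcu \cite{P} treated a channel, and Gie, Kelliher and Mazzucato \cite{GKM} obtained all H\"older regularities in multiply connected domains. For the analytic and Gevrey classes, see \cite{KOS,KOX}.

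For \eqref{mhd}, the local theory in bounded domains \cite{Sch,Sec,KO} assumes $u_n=B_n=0$. A transversal field at an impermeable wall was treated for compressible ideal flow in \cite{YM}, and inflow for compressible viscous flow in \cite{Me}. Solutions of \eqref{mhd} that cross the boundary occur in control theory \cite{KNV,R,KO}, but their boundary values are read off from the constructed solution and are not given in advance. Rissel and Wang \cite{RW} identified the harmonic gradient mentioned above and raised the question of well-posedness with non-characteristic boundary conditions. To our knowledge, Theorem \ref{main} is the first such result. As in \cite{AKM,GKM}, the regime may not change along a boundary component. In particular, we do not treat ducts with corners, such as the rectangle of \cite{RW}.

Two techniques are borrowed. Combining Lie derivatives along divergence-free tangent fields with estimates of the curl is due to Lindblad \cite{L}, and was applied to MHD by Hao and Luo \cite{HL}. Section \ref{s.exist} adapts the idea of \cite{AKM} of computing the inflow data from a modified pressure and verifying the boundary condition afterwards.

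Section \ref{s.ref} reformulates the problem. Sections \ref{s.est} and \ref{s.exist} treat the linear interior equation, and Section \ref{s.bdry} the linear equation on the boundary. Section \ref{s.iter} sets up the iteration, and Section \ref{s.viol} examines the case $\mu<0$. The theorems are stated and proved in Section \ref{s.main}. The appendix collects the standard facts that we use.

\section{Els\"asser variables and the reformulation of equations}\label{s.ref}

\subsection{Incoming and outgoing waves}
Fix an integer $m>d/2+1$, so that $m\ge3$. The fields $z^\pm=u\pm B$ satisfy
\[
\D_tz^\pm+z^\mp\cdot\nb z^\pm+\nb p=0,\qquad 2J=z_n^+z_\tau^--z_n^-z_\tau^+ .
\]
Let $\G^\pm_{\rm in}$ and $\G^\pm_{\rm out}$ be the parts of $\G$ where $z_n^\mp<0$ and $z_n^\mp>0$, respectively. Both fields are incoming on (I) and outgoing on (O). On (E) and (M), $z^\sigma$ is incoming and $z^{-\sigma}$ is outgoing. Given the conditions on the normal components, the tangential conditions in \eqref{bc} are equivalent to
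\begin{equation}\label{refl}
z^\pm_\tau=\kappa z_\tau^\mp+G^\pm\quad\text{on }\G_{\rm in}^\pm .
\end{equation}
Here $\kappa=0$, $G^\pm=U^*\pm B^*$ on (I); $\kappa=2\theta-1$, $G^\sigma=2G$ on (M); and
\[
\kappa=\frac{g+|h^*|}{g-|h^*|},\qquad G^\sigma=\frac{2\sigma J^*}{|h^*|-g}\qquad\text{on (E)}.
\]

\subsection{The projection onto divergence-free tangent fields}
Let $\PP$ be the $L^2$ projection onto divergence-free fields tangent to $\G$. For a function $h$ on $\G$ with average $\bar h$, let $Nh$ be the mean-zero harmonic function with $\D_nNh=h-\bar h$. With $h=B_n$ and $w^\pm=\PP z^\pm$, we have
\begin{equation}\label{dec}
z^\pm=w^\pm+\nb\Phi^\pm,\qquad\Phi^\pm=N(g\pm h).
\end{equation}
Projecting the equations gives
\begin{equation}\label{weq}
\left\{\begin{aligned}
&\D_tw^\pm+\PP(z^\mp\cdot\nb w^\pm)=f^\pm:=-\PP(z^\mp\cdot\nb\nb\Phi^\pm),\\
&w^\pm=\phi^\pm:=\kappa z^\mp_\tau+G^\pm-\nb_\G\Phi^\pm\quad\text{on }\G^\pm_{\rm in}.
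\end{aligned}\right.
\end{equation}

\subsection{The equation of $B_n$}
Let $S$ be the union of the components of types (O) and (M), and put $h^*=0$ on (W). By a \emph{triple} we mean $Y=(w^+,w^-,h)$ with $w^\pm=\PP w^\pm$, $h=h^*$ off $S$, and $\int_\G h=0$. A triple defines $z^\pm$ by \eqref{dec}, and $z_n^\pm=g\pm h$.

On $S$ we eliminate the incoming field from $J$ by \eqref{refl}. The result is
\begin{equation}\label{calJ}
\mathcal J=\alpha^+z_\tau^++\alpha^-z_\tau^-+\alpha^0,
\end{equation}
where
\[
\begin{array}{lll}
\alpha^\pm=\tfrac12(h\mp g),&\alpha^0=0&\text{on (O)},\\[2pt]
\alpha^\sigma=0,\quad\alpha^{-\sigma}=(1-\theta)\sigma g+\theta h,&\alpha^0=(h-\sigma g)G&\text{on (M)}.
\end{array}
\]
Put $\mu=\alpha^--\alpha^+$. This equals $g$ on (O) and agrees with \eqref{sign} on (M). Let $V$ be the derivative of \eqref{calJ} in $h$ at fixed $z^\pm_\tau$, and let $\Lambda=(1-\Delta_\G)^{1/2}$. The operator $\mathcal R=\Delta_\G N+\Lambda$ has order zero. Since $\dv_\G z_\tau^\pm=\dv_\G w^\pm+\Delta_\G N(g\pm h)$, every triple satisfies
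\begin{equation}\label{divJ}
\dv_\G\mathcal J=V\cdot\nb_\G h+\mu\Lambda h-F,\qquad F=-\sum_\pm\alpha^\pm\dv_\G w^\pm+F_0 .
\end{equation}
Here $F_0$ is a polynomial in $w^\pm$, $h$, $\nb_\G Nh$ and $\mathcal Rh$ whose coefficients are smooth and depend only on $\Omega$ and the boundary data. \emph{The only derivatives of the unknowns in $F$ fall on outgoing traces.} Faraday's law becomes
\begin{equation}\label{heq}
\D_th+V\cdot\nb_\G h+\mu\Lambda h=F\quad\text{on }S.
\end{equation}

\begin{lemma}\label{equiv}
Let $Y$ be a triple with $z^\pm\in L^\infty H^m\cap W^{1,\infty}H^{m-1}$. Then $Y$ solves \eqref{weq} and \eqref{heq} if and only if $(u,B)$ satisfies the equations in \eqref{mhd} and the conditions \eqref{flux}, \eqref{bc}.
\end{lemma}
\begin{proof}
We have derived one implication. Conversely, \eqref{weq} gives the boundary conditions and $\D_tz^\pm+z^\mp\cdot\nb z^\pm=-\nb p^\pm$ for some $p^\pm$. Hence
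\[
\D_tB+u\cdot\nb B-B\cdot\nb u=\tfrac12\nb(p^--p^+).
\]
The left side is divergence-free, with normal component $\D_th+\dv_\G J$ by \eqref{A.far}. This vanishes on $S$ by \eqref{divJ} and \eqref{heq}, and off $S$ by the assumptions on the data. A gradient in the range of $\PP$ is zero, so $\nb p^+=\nb p^-$.
\end{proof}

\subsection{Compatibility conditions}
Let $u_0,B_0\in H^m(\Omega)$ be divergence-free. Differentiating
\begin{equation}\label{jets}
\D_tu=\PP(B\cdot\nb B-u\cdot\nb u)+\nb N\D_tg,\qquad\D_tB=B\cdot\nb u-u\cdot\nb B
\end{equation}
formally at $t=0$ defines divergence-free fields $u_j,B_j\in H^{m-j}$, $j\le m$. The data are \emph{compatible} if the time derivatives of order at most $m-1$ of the boundary conditions hold at $t=0$, with $\D_t^j(u,B)$ replaced by $(u_j,B_j)$. This is necessary for a solution in $C([0,T];H^m)$. We put
\[
w_j^\pm=\PP(u_j\pm B_j)\quad(j\le m),\qquad h_j=B_j\cdot n\quad(j<m).
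\]

\section{A priori estimates of the linear interior equation}\label{s.est}

\subsection{Norms and assumptions}
Let $T\le1$ and $Q=(0,T)\times\Omega$. For a union $\G'$ of components of $\G$, define
\begin{gather*}
\|v(t)\|_k=\sum_{j\le k}\|\D_t^jv(t)\|_{H^{k-j}(\Omega)},\qquad [v]_k=\sup_t\sum_{j<k}\|\D_t^jv\|_{H^{k-j}(\Omega)},\\
\|v\|_{k,T}=[v]_k+\|\D_t^kv\|_{L^2(Q)},\\
\an{v}_k=\sup_t\sum_{j<k}\|\D_t^jv\|_{H^{k-j-1/2}(\G)},\qquad |v|_{k,\G'}=\|v\|_{H^k((0,T)\times\G')}.
\end{gather*}
Suprema are essential suprema. We shall often use
\begin{equation}\label{trace}
\an v_k\le C[v]_k,\qquad |v|_{k-1,\G}\le CT^{1/2}\an v_k .
\end{equation}

Split $\G$ into unions of components $\G_+,\G_-,\G_0$. Let $Z$ be a vector field, not necessarily divergence-free, with
\begin{equation}\label{Zhyp}
\|Z\|_{m,T}\le R,\quad|Z|\le\lambda,\quad\pm Z_n\ge\lambda^{-1}\text{ on }\G_\pm,\quad Z_n=0\text{ on }\G_0 .
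\end{equation}
Put $D=\D_t+Z\cdot\nb$. For a tangent field $\phi$ we consider
\begin{equation}\label{lin}
Dw+\nb q=f,\qquad w=\PP w,\qquad w=\phi\text{ on }\G_-,\qquad w(0)=w_0 .
\end{equation}
Constants $C_0$ depend only on $\Omega,m,\lambda$, and constants $C_R$ also on $R$. Neither depends on $T$.

In this section $k\in\{1,m\}$, $w\in H^{k+2}(Q)$, $f\in H^{k+1}(Q)$, and $Z$ is smooth if $k=m$. Set
\[
I_k=\|w(0)\|_k,\qquad\M=\|w\|_{k,T}+\|f\|_{k,T}.
\]
Since $\D_tw=\PP(f-Z\cdot\nb w)$ and $\nb q=(1-\PP)(f-Z\cdot\nb w)$, \eqref{A.1} gives
\begin{equation}\label{crude}
\|w(t)\|_k+\|\nb q(t)\|_{k-1}\le C_R\M,\qquad\|w\|_{H^k(Q)}\le C_RT^{1/2}\M .
\end{equation}

\subsection{Estimates for the tangential derivatives}
Let $X$ range over the divergence-free tangent fields of the appendix, and let $\Lie_Xw=X\cdot\nb w-w\cdot\nb X$. For $j+|I|\le k$, the field $W=\D_t^j\Lie_X^Iw$ is divergence-free and tangent. Let $\Pi$ be $\D_t^jX^Iq$ minus its average. The identity
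\[
\Lie_X\nb q=\nb(Xq)-(\nb X+\nb X^{\rm T})\nb q
\]
shows that $\D_t^j\Lie_X^I\nb q-\nb\Pi$ contains at most $k-1$ derivatives of $\nb q$. By \eqref{crude} and \eqref{A.2},
\[
DW+\nb\Pi=f_W,\qquad\|f_W\|_{L^2(Q)}\le C_R\M .
\]
To bound $\Pi$, solve $\Delta\varphi=\Pi$, $\D_n\varphi=0$. As $\D_tW$ is orthogonal to gradients, $\|\Pi\|_{L^2}^2=\int_\Omega(Z\cdot\nb W-f_W)\cdot\nb\varphi$. Integrating by parts and using $\|\nb\varphi\|_{H^1}\le C\|\Pi\|_{L^2}$, we get
\[
\|\Pi\|_{L^2}\le C_R\big(\|W\|_{L^2}+\|f_W\|_{L^2}+\|W\|_{L^2(\G_+\cup\G_-)}\big).
\]
Take a cutoff $0\le\chi\le1$ equal to $1$ near $\G_+$ and to $0$ near the rest of $\G$. Then
\[
\frac d{dt}\int_\Omega\chi|W|^2+\int_{\G_+}Z_n|W|^2=\int_\Omega\big(\dv(\chi Z)|W|^2+2\Pi\,W\cdot\nb\chi+2\chi f_W\cdot W\big).
\]
Each term on the right has a factor $W$, and $\|W\|_{L^2(Q)}\le C_RT^{1/2}\M$. Integrating and summing over $j$ and $I$, we obtain
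\begin{equation}\label{out}
|w|_{k,\G_+}\le C_0I_k+C_RT^{1/4}\big(\M+|w|_{k,\G_+}+|\phi|_{k,\G_-}\big).
\end{equation}

\subsection{Estimates for the curl and the full derivatives}
In this subsection we abbreviate
\[
\mathcal K=C_0\big(|w|_{k,\G_+}+|\phi|_{k,\G_-}\big)+C_RT^{1/2}\M,
\]
where the constants may increase from line to line. On $\G$ we have $n\cdot\D_nw=-\dv_\G w$, and therefore
\[
\Delta q=\dv f-\D_iZ_j\D_jw_i,\qquad\D_nq=Z_n\dv_\G w+f_n+w\cdot(Z_\tau\cdot\nb n).
\]
Write $q=q'+N(Z_n\dv_\G w)$. The Neumann datum of $q'$ is $f_n+w\cdot(Z_\tau\cdot\nb n)$, up to a constant fixed by solvability. Elliptic regularity and \eqref{A.1} give $[\nb q']_k\le C_R\M$. The map $h\mapsto\nb Nh|_\G$ has order zero, and $|Z_n\dv_\G w|_{k-1,\G}\le\mathcal K$ by \eqref{A.4}. With \eqref{trace}, this proves $|\nb q|_{k-1,\G}\le\mathcal K$. On $\G_-$ we have
\[
Z_n\D_nw=f-\D_t\phi-Z_\tau\cdot\nb\phi-\nb q .
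\]
Differentiating tangentially and using \eqref{A.4} again, we get $|\D_nw|_{k-1,\G_-}\le\mathcal K$. Thus $\omega=\curl w=(\D_iw_j-\D_jw_i)$ satisfies
\begin{equation}\label{om1}
|\omega|_{k-1,\G_-}\le\mathcal K .
\end{equation}

Now $D\omega-\curl f$ is bilinear in $\nb Z$ and $\nb w$. By \eqref{A.1} and \eqref{A.3}, every space-time derivative of order $|\beta|\le k-1$ satisfies
\begin{equation}\label{om2}
D\D^\beta\omega=r_\beta,\qquad\sup_t\|r_\beta\|_{H^{k-1-|\beta|}(\Omega)}\le C_R\M .
\end{equation}
If $|\beta|\le k-2$, the traces of $r_\beta$ and $\D^\beta\omega$ are bounded in $L^2((0,T)\times\G)$ by $C_RT^{1/2}\M$. On $\G_-$ the identity
\[
Z_n\D_n\D^\beta\omega=r_\beta-(\D_t+Z_\tau\cdot\nb)\D^\beta\omega
\]
exchanges one normal derivative for a tangential or time derivative, with a factor $C_0$. Induction on the number of normal derivatives, starting from \eqref{om1}, yields $|\D^\beta\omega|_{0,\G_-}\le\mathcal K$ for all $|\beta|\le k-1$.

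In the $L^2$ energy identity for \eqref{om2}, the boundary term vanishes on $\G_0$ and has a good sign on $\G_+$. Hence $\sup_t\|\omega\|_{k-1}\le C_0I_k+\mathcal K$. For $j<k$, \eqref{crude} gives $\|\D_t^jw\|_{L^2}\le I_k+C_RT\M$. By \eqref{A.dc} and \eqref{crude},
\begin{equation}\label{full}
\|w\|_{k,T}\le C_0I_k+\mathcal K .
\end{equation}
Combining \eqref{out} and \eqref{full} and absorbing the small terms, we arrive at the following estimates.

\begin{proposition}\label{p.est}
If $T\le T(\lambda,R)$, then
\begin{equation}\label{est}
\begin{aligned}
|w|_{k,\G_+}&\le C_0I_k+C_RT^{1/4}\big(|\phi|_{k,\G_-}+\|f\|_{k,T}\big),\\
\|w\|_{k,T}&\le C_0\big(I_k+|\phi|_{k,\G_-}\big)+C_RT^{1/4}\|f\|_{k,T}.
\end{aligned}
\end{equation}
\end{proposition}

\section{Existence of solutions for the linear interior equation}\label{s.exist}

Let $w_0=\PP w_0$. The formal time derivatives of a solution of \eqref{lin} at $t=0$ are
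\begin{equation}\label{linjet}
w_{j+1}=\PP\Big(\D_t^jf(0)-\sum_{i\le j}\binom ji\D_t^iZ(0)\cdot\nb w_{j-i}\Big).
\end{equation}
The compatibility conditions are $\D_t^j\phi(0)=w_j$ on $\G_-$.

\subsection{Smooth data}
Suppose that $Z,f,\phi,w_0$ are smooth and compatible to all orders. Call a smooth function \emph{flat} if all its derivatives vanish at $t=0$. By Borel's lemma there is a smooth $w^a=\PP w^a$ with $\D_t^jw^a(0)=w_j$ for all $j$. Adding the flat field $\mathcal E(1_{\G_-}(\phi-w^a))$, with $\mathcal E$ as in \eqref{A.ext}, we arrange $w^a=\phi$ on $\G_-$. After subtracting $w^a$, we may assume that $w_0=0$, $\phi=0$ and that $f=\PP f$ is flat.

If $w=\PP w$, then $\int_\Omega w\cdot\nb(Z\cdot\nb\varphi)=0$ for smooth $\varphi$, so
\[
-\int_\Omega(Z\cdot\nb w)\cdot\nb\varphi=\int_\Omega(w\dv Z-w\cdot\nb Z)\cdot\nb\varphi+\int_\G\varphi\dv_\G(Z_nw).
\]
Therefore $-(1-\PP)(Z\cdot\nb w)=\nb(q_0+q_++q_-)$, where $q_0$ has mean zero and
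\[
\nb q_0=(1-\PP)(w\dv Z-w\cdot\nb Z),\qquad q_\pm=N\big(1_{\G_\pm}\dv_\G(Z_nw)\big).
\]
We look for a flat field $v$, with decomposition $v=w+\nb\xi$, $w=\PP v$, such that
\begin{equation}\label{gauge}
Dv=f-\D_j\xi\,\nb Z_j\ \text{ in }Q,\qquad v=Z_n^{-1}(q_0+q_+)\,n\ \text{ on }\G_- .
\end{equation}

For flat $r$ and $b$, the problem $Dv=r$, $v|_{\G_-}=b$ has a unique flat solution, obtained by integration along characteristics. Fix $l\ge1$. Let $\|\cdot\|_{(l)}$ and $|\cdot|_{(l),\pm}$ be the $H^l$ norms on $Q$ and $(0,T)\times\G_\pm$, with $dt$ replaced by $e^{-2\gamma t}dt$. Differentiate the equation up to $l$ times and multiply by $e^{-2\gamma t}\D^\beta v$. On $\G_-$, the equation expresses $\D^\beta v$ through $l$ derivatives of $b$ and $l-1$ derivatives of $r$. Repeat the computation with the cutoff $\chi$ used for \eqref{out}. For large $\gamma$ the two computations give
\[
\gamma\|v\|^2_{(l)}\le C\big(\|r\|_{(l)}^2+|b|_{(l),-}^2\big),\qquad|v|_{(l),+}^2\le C\|v\|_{(l)}\big(\|v\|_{(l)}+\|r\|_{(l)}\big),
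\]
where $C$ depends on $l$ and $Z$ but not on $\gamma$. Thus
\begin{equation}\label{wt}
\|v\|_{(l)}+|v|_{(l),+}\le C\gamma^{-1/4}\big(\|r\|_{(l)}+|b|_{(l),-}\big).
\end{equation}

Next we bound the right sides of \eqref{gauge}. For $s\ge0$ we have $\|q_0\|_{H^{s+1}}+\|\nb\xi\|_{H^s}\le C\|v\|_{H^s}$. Since $N$ is pseudolocal, $\G_+\cap\G_-=\emptyset$, and $w=v_\tau-\nb_\G\xi$ on $\G$,
\[
\|q_+\|_{H^s(\G_-)}\le C\|w\|_{H^{-1/2}(\G_+)}\le C\big(\|v\|_{L^2(\G_+)}+\|v\|_{L^2(\Omega)}\big).
\]
The functions $q_0,q_+$ are bilinear in $(Z,v)$, so Leibniz' rule gives the corresponding bounds for their time derivatives. Hence the terms of \eqref{gauge} that depend on $v$ contribute at most $C(\|v\|_{(l)}+|v|_{(l),+})$ to $\|r\|_{(l)}+|b|_{(l),-}$. By \eqref{wt} with $\gamma$ large, the Picard iterates for \eqref{gauge} converge in $H^l(Q)$. They do not depend on $l$, so the limit $v$ is smooth and flat.

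It remains to see that $w=\PP v$ solves \eqref{lin}. The first equation of \eqref{gauge} reads $Dw+\nb D\xi=f$. Applying $1-\PP$, we find that $D\xi=q_0+q_++q_-$ up to a function of $t$. On $\G_-$, the boundary condition in \eqref{gauge} says that $w=-\nb_\G\xi$ and $Z_n\D_n\xi=q_0+q_+$. Subtracting and taking the tangential gradient, we get
\[
\D_tw+\nb_\G(Z_\tau\cdot w)=-\nb_\G q_-\quad\text{on }\G_- .
\]
Because $w|_{\G_-}$ is a gradient, $w\cdot\nb_\G(Z_\tau\cdot w)=\frac12Z_\tau\cdot\nb_\G|w|^2+O(|w|^2)$. Multiplying by $|Z_n|w=-Z_nw$ gives
\[
\frac12\frac d{dt}\int_{\G_-}|Z_n||w|^2\le C\int_{\G_-}|w|^2-\int_{\G_-}q_-\dv_\G(Z_nw)=C\int_{\G_-}|w|^2-\int_\Omega|\nb q_-|^2 .
\]
By Gronwall's inequality, $w=0$ on $\G_-$.

\subsection{Data of finite regularity}
\begin{proposition}\label{p.lin}
Assume \eqref{Zhyp} and $T\le T(\lambda,R)$. Let $w_0=\PP w_0\in H^m$, let $\|f\|_{m,T}$ and $|\phi|_{m,\G_-}$ be finite, and let $\D_t^j\phi(0)=w_j$ on $\G_-$ for $j<m$. Then \eqref{lin} has a unique solution with $\|w\|_{m,T}<\infty$. It satisfies $\D_t^jw(0)=w_j$ for $j<m$, and \eqref{est} with $k=m$ and $I_m=\sum_{j\le m}\|w_j\|_{H^{m-j}}$.
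\end{proposition}
\begin{proof}
Take smooth $Z^\nu\to Z$ and $f^\nu\to f$ as in the appendix, and smooth $w_0^\nu=\PP w_0^\nu\to w_0$ in $H^m$. For large $\nu$, \eqref{Zhyp} holds with $2\lambda$ and $2R$. By the trace theorem and \eqref{linjet}, $w_j^\nu\to w_j$ in $H^{m-j}$ for $j\le m$.

Choose smooth tangent fields $\phi^\nu\to\phi$ in $|\cdot|_{m,\G_-}$. For $j<m$, the defects $w_j^\nu-\D_t^j\phi^\nu(0)$ tend to zero in $H^{m-j-1/2}(\G_-)$. The right inverse of the trace map removes them by a smooth correction tending to zero. The defects with $j\ge m$ are removed by a Borel series. This series can be made arbitrarily small in $|\cdot|_{m,\G_-}$, because $t^j$ cut off at scale $\epsilon$ has $H^m$ norm $O(\epsilon^{j-m+1/2})$.

The smooth solutions $w^\nu$ obey \eqref{est}, and a weak limit has the stated properties. Uniqueness follows from \eqref{est} with $k=1$.
\end{proof}

\section{The linear equation on the boundary}\label{s.bdry}

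Consider on $S$ the equation
\begin{equation}\label{slin}
\D_th+V\cdot\nb_\G h+\mu\Lambda h=F,\qquad h(0)=h_0,
\end{equation}
where $V$ is tangent, $\an V_m+\an\mu_m\le R$, $|V|\le\lambda$ and $\lambda^{-1}\le\mu\le\lambda$. In this section all norms are taken on $S$. We first show that
\begin{equation}\label{rell}
\Big|\int_S(V\cdot\nb_\G y)\Lambda y\Big|\le C\|V\|_{C^1}\|y\|^2_{H^{1/2}} .
\end{equation}
Let $\hat y=e^{-s\Lambda}y$ on $S\times(0,\infty)$. For decaying $\varphi$, Green's formula gives
\[
\int_S\varphi|_{s=0}\,\Lambda y=\int_0^\infty\!\!\int_S(\D_s\varphi\,\D_s\hat y+\nb_\G\varphi\cdot\nb_\G\hat y+\varphi\hat y).
\]
The choice $\varphi=\hat y$ shows that $\|\hat y\|_{H^1}=\|\Lambda^{1/2}y\|_{L^2}$. For $\varphi=V\cdot\nb_\G\hat y$, the integrand on the right is
\[
\tfrac12V\cdot\nb_\G\big(|\D_s\hat y|^2+|\nb_\G\hat y|^2+\hat y^2\big)+O\big(|\nb V||\nb_\G\hat y|^2\big),
\]
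and \eqref{rell} follows.

Let $k\in\{1,m\}$ and $h\in H^{k+1}((0,T)\times S)$, with smooth coefficients if $k=m$. Put $L_k=\sum_{j<k}\|\D_t^jh(0)\|_{H^{k-j-1/2}}$. Let $y=\D_t^jX^Ih$ with $j+|I|\le k-1$. Since $[X^I,\Lambda]$ has order $|I|$, \eqref{A.4} gives
\[
\D_ty+V\cdot\nb_\G y+\mu\Lambda y=\D_t^jX^IF+r,\qquad\sup_t\|r\|_{L^2}\le C_R\an h_k .
\]
Multiply by $\Lambda y$, and use \eqref{rell} and $\mu\ge\lambda^{-1}$. This yields
\[
\sup_t\|y\|_{H^{1/2}}+|\Lambda y|_{0,S}\le C_0\big(L_k+|F|_{k-1,S}\big)+C_RT^{1/2}\an h_k .
\]
The equation gives the same bound for $|\D_ty|_{0,S}$. Summing, we obtain for $T\le T(\lambda,R)$
\begin{equation}\label{sest}
\an h_k+|h|_{k,S}\le C_0\big(L_k+|F|_{k-1,S}\big).
\end{equation}

\begin{proposition}\label{p.surf}
If $T\le T(\lambda,R)$, $h_0\in H^{m-1/2}$ and $|F|_{m-1,S}<\infty$, then \eqref{slin} has a unique solution in $H^m((0,T)\times S)$. It satisfies \eqref{sest} with $k=m$.
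\end{proposition}
\begin{proof}
For smooth data and coefficients, use Galerkin's method with the eigenfunctions of $\Lambda$. G\aa rding's inequality
\[
\big(\Lambda^s(V\cdot\nb_\G h+\mu\Lambda h),\Lambda^sh\big)_{L^2}\ge-C_s\|h\|_{H^s}^2
\]
gives bounds in every $H^s$, hence a smooth solution. In general, approximate $V,\mu$ as in the appendix and $h_0,F$ in their norms. The formal derivatives $\D_t^jh(0)$, $j<m$, involve at most $m-2$ time derivatives of $V,\mu,F$. By the product rule they converge in $H^{m-j-1/2}$. We can therefore pass to a weak limit in \eqref{sest}. The case $k=1$ gives uniqueness.
\end{proof}

\section{The iteration for the nonlinear problem}\label{s.iter}

Let the data be compatible. Let $M$ bound $\|(u_0,B_0)\|_{H^m}$ and the $C^{m+2}$ norms of the boundary data. Assume that at $t=0$ the strict inequalities in \eqref{bc} and \eqref{sign} hold with a margin $c_0>0$. From now on, $C_0$ depends only on $\Omega,m,M,c_0$.

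\subsection{The iteration space}
For a triple, or a difference of triples, put
\[
\na_k=\sum_\pm|w^\pm|_{k,\G^\pm_{\rm out}},\qquad\nbb_k=\an h_k+|h|_{k,\G},\qquad\nc_k=\sum_\pm\|w^\pm\|_{k,T}.
\]
Let $\mathcal Y$ be the set of triples with
\[
\D_t^jw^\pm(0)=w_j^\pm,\quad\D_t^jh(0)=h_j\quad(j<m),\qquad\na_m\le R_1,\quad\nbb_m\le R_2,\quad\nc_m\le R_3 .
\]
Constants $C_R$ may now also depend on $R_1,R_2,R_3$.

For $1\le j<m$, $h_j$ is a surface divergence by \eqref{A.far}, so $\int_Sh_j=0$. Also, $\int_{\G\setminus S}h^*$ is constant in time by \eqref{far}. Given $\tilde h$ on $(0,T)\times S$ with $\D_t^j\tilde h(0)=h_j$ for $j<m$, define
\begin{equation}\label{mean}
\tilde h^\sharp=\begin{cases}\tilde h-\zeta(t)&\text{on }S,\\ h^*&\text{off }S,\end{cases}\qquad\zeta(t)=\frac1{|S|}\int_S(\tilde h(t)-h_0).
\end{equation}
Then $\tilde h^\sharp$ has mean zero and initial derivatives $h_j$. If $S$ is empty, we simply take $h^*$.

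By the trace theorem, there are fields $\tilde u,\tilde B\in H^{m+1/2}(\R\times\Omega)$ of norm at most $C_0$, with initial derivatives $u_j,B_j$ for $j<m$. The triple $(\PP(\tilde u+\tilde B),\PP(\tilde u-\tilde B),\tilde B_n^\sharp)$ has $\na_m+\nbb_m+\nc_m\le C_0$. So $\mathcal Y$ is not empty when $R_i\ge C_0$.

For $Y\in\mathcal Y$, \eqref{A.dc} gives $\|\nb\Phi^\pm\|_{m,T}+\|z^\pm\|_{m,T}\le C_R$. Hence $|z^\pm(t)-z^\pm(0)|\le C_RT$. For small $T$, the fields $Z=z^\mp$ and the coefficients $V,\mu$ thus satisfy the hypotheses of Sections \ref{s.est} and \ref{s.bdry}, with $\lambda$ depending only on $\Omega,m,M,c_0$.

\subsection{Bounds in the high norm}
The source in \eqref{weq} loses no derivative:
\begin{equation}\label{bil}
\|\PP(Z\cdot\nb\nb\Phi)\|_{k,T}\le C\|Z\|_{m,T}\|\nb\Phi\|_{k,T},\qquad k\in\{1,m\}.
\end{equation}
By approximation it suffices to prove this for smooth $Z$ and $\Phi$. The curl of $Z\cdot\nb\nb\Phi$ is bilinear in $\nb Z$ and $\nb^2\Phi$, so \eqref{A.1} and \eqref{A.dc} bound the $[\,\cdot\,]_k$ part of the norm. For the $k$-th time derivative, use \eqref{A.2} and
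\[
\PP(Z\cdot\nb\nb\D_t^k\Phi)=-\PP(\D_j\D_t^k\Phi\,\nb Z_j).
\]

The coefficient $\kappa$ in $\phi^\pm$ is nonzero only where $w^\mp$ is outgoing, and $\alpha^\pm$ is nonzero only where $w^\pm$ is outgoing. Moreover $|\alpha^\pm|\le C_0$, and $\an{\alpha^\pm}_m+\an{F_0}_m\le C_R$ by \eqref{A.1}. Using \eqref{bil}, \eqref{A.4} and \eqref{trace}, we get for $Y\in\mathcal Y$
\begin{equation}\label{data}
\begin{gathered}
\|f^\pm\|_{m,T}\le C_R,\qquad|\phi^\pm|_{m,\G^\pm_{\rm in}}\le C_0(1+\na_m+\nbb_m),\\
|F|_{m-1,S}\le C_0\na_m+C_RT^{1/2}.
\end{gathered}
\end{equation}

We define $Y'=(w'^+,w'^-,\tilde h^\sharp)$ as follows. The field $w'^\pm$ solves \eqref{lin} with data $z^\mp,f^\pm,\phi^\pm$ computed from $Y$ and with initial value $w_0^\pm$. The function $\tilde h$ solves \eqref{slin} with $V,\mu,F$ computed from $Y$.

We must check the initial derivatives. Those of $z^\pm$ are $u_j\pm B_j$ for $j<m$. By induction, \eqref{linjet} and \eqref{jets} show that the formal derivatives of $w'^\pm$ are $w_j^\pm$ for $j\le m$. For $j<m$ they agree on $\G^\pm_{\rm in}$ with those of $\phi^\pm$, because the data are compatible. So Proposition \ref{p.lin} applies. By \eqref{divJ}, the equation for $\tilde h$ is
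\begin{equation}\label{htil}
\D_t\tilde h+\dv_\G\mathcal J+(V\cdot\nb_\G+\mu\Lambda)(\tilde h-h)=0 .
\end{equation}
By compatibility, $\mathcal J$ and $J$ have the same initial derivatives. By \eqref{A.far}, it follows that $-\dv_\G\D_t^j\mathcal J(0)=h_{j+1}$ for $j\le m-2$. Induction in \eqref{htil} now gives $\D_t^j\tilde h(0)=h_j$ for $j<m$.

From \eqref{est}, \eqref{sest} and \eqref{data} we obtain
\begin{align*}
\na_m(Y')&\le C_0+C_RT^{1/4},\\
\nbb_m(Y')&\le C_0(1+R_1)+C_RT^{1/4},\\
\nc_m(Y')&\le C_0(1+R_1+R_2)+C_RT^{1/4}.
\end{align*}
Choose $R_1$, then $R_2$, then $R_3$ large, and finally $T$ small. Then $Y'\in\mathcal Y$.

\subsection{Estimates for the differences}
Let $Y,\hat Y$ be two triples as above, and write $\delta Y=Y-\hat Y$. We allow them to belong to two sets of data with the same types, signs $\sigma$ and bounds $M,c_0$. Let $\mathcal D$ be the $H^1$ distance of the initial data plus the $C^2$ distance of the boundary data. Put $\mathsf e=(\na_1+\nbb_1+\nc_1)(\delta Y)$.

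The field $\delta w'^\pm$ solves \eqref{lin} with $Z=z^\mp$, boundary value $\delta\phi^\pm$ and source
\[
-\PP\big(z^\mp\cdot\nb\nb\delta\Phi^\pm+\delta z^\mp\cdot\nb(\hat w'^\pm+\nb\hat\Phi^\pm)\big).
\]
By \eqref{bil} and \eqref{A.1}, the $\|\cdot\|_{1,T}$ norm of the source is at most $C_R(\mathsf e+\mathcal D)$. Also,
\[
|\delta\phi^\pm|_{1,\G^\pm_{\rm in}}\le C_0(\na_1+\nbb_1)(\delta Y)+C_R\mathcal D.
\]
The function $\delta\tilde h$ solves \eqref{slin} with source $\delta F-(\delta V\cdot\nb_\G+\delta\mu\,\Lambda)\hat{\tilde h}$. Apart from $-\sum\alpha^\pm\dv_\G\delta w^\pm$, this source is bounded in $L^\infty L^2$ by $C_R(\mathsf e+\mathcal D)$, since $H^{m-3/2}(\G)\subset L^\infty$. Finally, $I_1+L_1\le C_R\mathcal D$. Thus \eqref{est} and \eqref{sest} with $k=1$ give, with $\varrho=C_R(T^{1/4}\mathsf e+\mathcal D)$,
\begin{gather*}
\na_1(\delta Y')\le\varrho,\qquad\nbb_1(\delta Y')\le C_0\na_1(\delta Y)+\varrho,\\
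\nc_1(\delta Y')\le C_0(\na_1+\nbb_1)(\delta Y)+\varrho .
\end{gather*}
Take $C_0\ge1$, $\epsilon=1/(8C_0)$ and $\nd=\na_1+\epsilon\nbb_1+\epsilon^2\nc_1$. Adding the three inequalities with these weights proves the following.

\begin{proposition}\label{p.contr}
For $T\le T(\Omega,m,M,c_0)$, the map $Y\mapsto Y'$ preserves $\mathcal Y$, and
\begin{equation}\label{contr}
\nd(\delta Y')\le\tfrac12\nd(\delta Y)+C_R\mathcal D .
\end{equation}
\end{proposition}

\begin{remark}\label{r.uniq}
The only high norms used for \eqref{contr} are $\|\cdot\|_{m,T}$ of the vector fields and $\an{\cdot}_m$ of the boundary functions. The norms $|\cdot|_{m,\G'}$ are not needed.
\end{remark}

\section{The case of the reversed sign}\label{s.viol}

Let $\Omega=\T^{d-1}\times(0,1)$ and $y=x_d$. Let $(\bar u,\bar B)$ be a constant state with $|\bar u_d|<|\bar B_d|$. Let $\theta$ be a constant such that, on $\{y=0\}$,
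\[
\mu:=(1-\theta)\bar u_n+\theta|\bar B_n|<0 .
\]
Replacing $B$ by $-B$, we may assume that $\sigma=1$ there. Then $c:=\bar z^+_n>0$, where $\bar z^\pm=\bar u\pm\bar B$. We impose
\begin{equation}\label{illbc}
u_n=\bar u_n\text{ on }\G,\qquad A_\tau=\bar A_\tau\text{ on }\{y=0\},
\end{equation}
and take the initial data
\begin{equation}\label{illdata}
z^+(0)=\bar z^+,\qquad z^-(0)=\bar z^-+w,\qquad w\in\mathcal V:=\{w\in H_0^m(\Omega):\dv w=0\}.
\end{equation}
For $1\le j<m$, the formal derivatives are $z_j^+=0$ and $z_j^-=(-\bar z^+\cdot\nb)^jw$, which vanish on $\G$. So these data are compatible with every boundary condition satisfied by the constant state.

Suppose that a solution exists in $L^\infty(0,T;H^m)$. Put $v^\pm=z^\pm-\bar z^\pm$, $v=v^-$ and $\eta=v_d|_{y=0}$. On $\{y=0\}$ we have $v^+_n=B_n-\bar B_n=\eta$. With $\bar D=\D_t+\bar z^+\cdot\nb$, the equation for $z^-$ and Faraday's law, with flux \eqref{calJ}, read
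\begin{equation}\label{pert}
\bar Dv+\nb p=-v^+\cdot\nb v,\qquad\D_t\eta+\dv_\G(\eta\bar u_\tau+\mu v_\tau+\theta\eta v_\tau)=0 .
\end{equation}

We test these equations with a decaying solution of the adjoint linear problem. Let $\psi$ solve
\[
c\psi'+(-\mu+i\bar B_1)\psi=e^{-y},\qquad\psi(0)=0 .
\]
Since $\mu<0$, $\psi$ and its derivatives decay exponentially on $(0,\infty)$. Let $\chi(y)$ be a cutoff equal to $1$ for $y\le\frac12$ and to $0$ near $y=1$. For a large integer $K$, set
\[
\mathrm e_K=e^{\mu Kt-iK(x_1-\bar u_1t)},\quad\Psi=K^{-1}\chi(y)\psi(Ky)\mathrm e_K,\quad\varphi=(\D_y\Psi,0,\dots,0,-\D_1\Psi).
\]
The field $\varphi$ is divergence-free and tangent, and $\varphi=(c^{-1}\mathrm e_K,0,\dots,0)$ on $\{y=0\}$. For some $\delta>0$,
\[
|\varphi|+K^{-1}|\nb\varphi|\le Ce^{-\delta K(t+y)},\qquad\bar D\varphi=\nb(ie^{-Ky}\mathrm e_K)+O(e^{-\delta K}).
\]
The second formula holds because $\bar D\Psi=-e^{-Ky}\mathrm e_K$ for $y\le\frac12$. Writing $\int_0$ for the integral over $\{y=0\}$, we obtain from \eqref{pert}
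\begin{align*}
\frac d{dt}\int_\Omega v\cdot\varphi&=-\int_0(v_1+i\eta)\mathrm e_K+\int_\Omega v\cdot(v^+\cdot\nb\varphi)-\frac1c\int_0\eta v_1\mathrm e_K+O(e^{-\delta K}),\\
\frac d{dt}\int_0\eta\,\mathrm e_K&=-i\mu K\int_0(v_1+i\eta)\mathrm e_K-i\theta K\int_0\eta v_1\mathrm e_K .
\end{align*}
Subtract $(i\mu K)^{-1}$ times the second identity from the first, so that the linear terms cancel. Integrating over $(0,T)$ and using $\eta(0)=0$, we find that $\ell_K(w):=\int_\Omega w\cdot\varphi(0)$ satisfies
\begin{equation}\label{ell}
|\ell_K(w)|\le C\int_0^T\Big(\Big|\int_\Omega v\cdot(v^+\cdot\nb\varphi)\Big|+\Big|\int_0\eta v_1\mathrm e_K\Big|\Big)dt+Ce^{-\delta KT}+Ce^{-\delta K}.
\end{equation}

By \eqref{jets}, $v^\pm$ are Lipschitz in $(t,x)$. They vanish at $t=y=0$, so $|v^\pm|\le C(t+y)$. On each slice $\T^{d-1}\times\{y\}$, Moser's inequality \eqref{A.mos} therefore bounds the Fourier coefficient at frequency $(K,0,\dots,0)$ of any product of two components of $v^\pm$ by
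\[
CK^{-s}(t+y)\sum_\pm\|v^\pm(t,\cdot,y)\|_{H^s(\T^{d-1})}.
\]
For the interior term of \eqref{ell}, take $s=m$ and use the Cauchy--Schwarz inequality in $y$. This gives $CK^{1-m}K^{-5/2}$. For the boundary term, take $s=m-\frac12$, which gives $CK^{1/2-m}K^{-2}$. We have proved the following necessary condition.

\begin{proposition}\label{p.nec}
If \eqref{mhd}, \eqref{illbc}, \eqref{illdata} has a solution in $L^\infty(0,T;H^m)$ for some $T>0$, then $\sup_KK^{m+3/2}|\ell_K(w)|<\infty$.
\end{proposition}

\section{The main results}\label{s.main}

\begin{theorem}\label{main}
Let $m>d/2+1$ be an integer, and let each component of $\G$ have one of the types \eqref{bc}. Let the boundary data be smooth and satisfy \eqref{far} on {\rm(I)} and {\rm(E)}. Let $u_0,B_0\in H^m(\Omega)$ be divergence-free and compatible. Assume that at $t=0$ the strict inequalities in \eqref{bc}, and \eqref{sign} on {\rm(M)}, hold with margin $c_0>0$. Let $M$ bound $\|(u_0,B_0)\|_{H^m}$ and the $C^{m+2}$ norms of the boundary data.

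Then there are $T,C>0$, depending only on $\Omega,m,M,c_0$, such that \eqref{mhd}, \eqref{flux}, \eqref{bc} has a solution $(u,B)\in C([0,T];H^m(\Omega))$ with
\[
\sup_{t\le T}\|(u,B)(t)\|_{H^m}+\|(u,B)\|_{H^m((0,T)\times\G')}\le C,
\]
where $\G'$ is the union of the components that are not walls. The solution is unique in $L^\infty(0,T;H^m)$. For two such sets of data with the same types and signs $\sigma$,
\[
\sup_{t\le T}\|(u-\hat u,B-\hat B)(t)\|_{H^1}\le C\mathcal D,
\]
where $\mathcal D$ is the $H^1$ distance of the initial data plus the $C^2$ distance of the boundary data.
\end{theorem}

\begin{proof}
\emph{Existence.} By weak compactness, $\mathcal Y$ is complete for the distance $\nd$. Proposition \ref{p.contr} with $\mathcal D=0$ gives a fixed point $Y$. For it, $\tilde h=h+\zeta$ on $S$, and $\int_Sh$ is constant by \eqref{mean}. Since $\Lambda1=1$, integrating \eqref{htil} over $S$ gives
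\[
|S|\,\zeta'+\zeta\int_S\mu=0,\qquad\zeta(0)=0 .
\]
Hence $\zeta=0$, and $Y$ solves \eqref{weq} and \eqref{heq}. Lemma \ref{equiv} yields a solution. Its bounds follow from $Y\in\mathcal Y$ and \eqref{data}. The Lipschitz estimate is \eqref{contr} applied to two fixed points.

\emph{Uniqueness.} By \eqref{jets}, any solution in $L^\infty H^m$ has $\|z^\pm\|_{m,T}<\infty$. Its triple solves \eqref{weq} and \eqref{heq}. By Remark \ref{r.uniq}, \eqref{contr} holds with $Y'=Y$ on a short interval, so the solution agrees there with the one just constructed. The latter satisfies the strict inequalities on all of $[0,T]$. The argument can therefore be restarted at the last time of agreement.

\emph{Continuity in time.} Since $|h|_{m,\G}<\infty$, we have $h\in C([0,T];H^{m-1/2})$ and $\nb\Phi^\pm\in C([0,T];H^m)$. By \eqref{A.dc}, it remains to show that $\vartheta=\D_x^\beta\curl z^\pm$ is continuous in $L^2$ for $|\beta|=m-1$. It is weakly continuous, and $D\vartheta\in L^\infty L^2$, with the Lipschitz field $Z=z^\mp$.

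Extend $Z$ to a Lipschitz field supported in a thin neighborhood of $\overline\Omega$. Let $\chi$ vanish near $\G^\pm_{\rm in}$ and equal $1$ near the rest of $\G$. A backward characteristic can leave $\Omega$ only through $\G^\pm_{\rm in}$, and it does not return. Hence $\chi\vartheta$ is the restriction to $\Omega$ of the solution of the transport equation without boundary, with initial value $\chi\vartheta(0)$ and source $D(\chi\vartheta)$ extended by zero. That solution is continuous in $L^2$ by Duhamel's formula. The same argument, run backward from $t=T$, applies to $(1-\chi)\vartheta$.
\end{proof}

By interpolation, the solution depends continuously on the data in $C([0,T];H^s)$ for every $s<m$. We do not prove this for $s=m$.

\begin{theorem}\label{ill}
Let $m>d/2+1$ be an integer, and let the channel, the constant state and $\theta$ be as in Section \ref{s.viol}, with $\mu<0$. There is a dense $G_\delta$ subset of $\mathcal V$ such that, for every $w$ in it and every $T>0$, the problem \eqref{mhd}, \eqref{illbc} with the compatible data \eqref{illdata} has no solution in $L^\infty(0,T;H^m)$.
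\end{theorem}

\begin{proof}
We have $\psi''\not\equiv\psi$, since otherwise $\psi=c^{-1}\sinh y$ would be unbounded. Choose $\rho\in C_c^\infty(0,\infty)$ with $\int(\rho'\psi'+\rho\psi)\ne0$, and set
\[
w_K=\big(\rho'(Ky),0,\dots,0,-i\rho(Ky)\big)e^{iKx_1}.
\]
For large $K$, the real and imaginary parts of $w_K$ lie in $\mathcal V$, and
\[
\|w_K\|_{H^m}\le CK^{m-1/2},\qquad\ell_K(w_K)=\frac{(2\pi)^{d-1}}K\int_0^\infty(\rho'\psi'+\rho\psi).
\]
So the functionals $K^{m+3/2}\ell_K$ have norm at least $K/C$ on $\mathcal V$. By the Banach--Steinhaus theorem, $\sup_KK^{m+3/2}|\ell_K(w)|=\infty$ on a dense $G_\delta$ set. Proposition \ref{p.nec} concludes the proof.
\end{proof}

\begin{remark}
For $\theta=0$ and $\bar u_d>0$, the instability is also visible in smooth solutions. The fields
\[
u=\bar u,\qquad B=\bar B+e^{-\sqrt K}\,\nb\big(e^{K(\bar u_dt-y)}\cos K(x_1-\bar u_1t)\big)
\]
solve \eqref{mhd} with $p=|B|^2/2$, and they all have the same velocity on $\G$. As $K\to\infty$, their initial values converge in $C^\infty$, while $\|B(t)\|_{L^2}\to\infty$ for each $t>0$.
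\end{remark}

\appendix
\section{Products, elliptic estimates and tangent fields}

The standard results quoted here can be found in \cite{LM,Ta}.

\emph{Products.} On $\Omega$ or $\G$, of dimension $d'$, multiplication maps $H^{s_1}\times H^{s_2}$ into $H^s$ if $0\le s\le\min(s_1,s_2)$ and $s_1+s_2-s>d'/2$. With Leibniz' rule this gives, for $1\le k\le m$ and uniformly in $T\le1$,
\begin{gather}
\begin{gathered}\|ab\|_{k-1}\le C\|a\|_{m-1}\|b\|_{k-1},\qquad\an{ab}_k\le C\an a_m\an b_k,\\ \|a\nb b\|_{1,T}\le C\|a\|_{1,T}\|b\|_{m,T},\end{gathered}\label{A.1}\\
\|[\D^\beta,a]\nb b\|_{L^2(Q)}\le C\|a\|_{m,T}[b]_k,\qquad|\beta|\le k,\label{A.2}\\
\|[\D^\beta,a]\nb^2b\|_{H^{k-1-|\beta|}(\Omega)}\le C[a]_m[b]_k,\qquad|\beta|\le k-1,\label{A.3}\\
\|[\D_t^jX^I,a]b\|_{L^2(\G)}\le C\an a_m\an b_{k-1},\qquad j+|I|\le k-1.\label{A.4}
\end{gather}
Indeed, each product that occurs has $s_1+s_2-s\ge m-1>d/2$. A factor controlled only in $L^2(Q)$, such as $\D_t^ma$ in \eqref{A.2}, is always multiplied by a bounded function. On the torus we also use Moser's inequality, for $s>0$:
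\begin{equation}\label{A.mos}
\|ab\|_{H^s}\le C\big(\|a\|_{L^\infty}\|b\|_{H^s}+\|a\|_{H^s}\|b\|_{L^\infty}\big).
\end{equation}

\emph{Elliptic estimates.} The projection $\PP$ is bounded on $H^s(\Omega)$ for $s\ge0$. For integers $l\ge1$ and real $s\ge0$,
\begin{equation}\label{A.dc}
\|\PP v\|_{H^l}\le C\big(\|\curl v\|_{H^{l-1}}+\|v\|_{L^2}\big),\qquad\|\nb Nh\|_{H^s(\Omega)}\le C\|h\|_{H^{s-1/2}(\G)}.
\end{equation}
Both $\Lambda$ and the Dirichlet-to-Neumann map are classical pseudodifferential operators on $\G$ with principal symbol $|\xi|$. Hence $h\mapsto Nh|_\G$ is such an operator of order $-1$, and $\Delta_\G N+\Lambda$ has order zero.

\emph{Tangent fields.} For divergence-free $Z,v\in H^2(\Omega)$ and smooth $\varphi$, the antisymmetry of $Z_jv_i-v_jZ_i$ gives
\[
\int_\Omega(Z\cdot\nb v-v\cdot\nb Z)\cdot\nb\varphi=\int_\G(Z_nv_\tau-v_nZ_\tau)\cdot\nb_\G\varphi .
\]
Thus $Z\cdot\nb v-v\cdot\nb Z$ is divergence-free, and
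\begin{equation}\label{A.far}
n\cdot(Z\cdot\nb v-v\cdot\nb Z)=\dv_\G(v_nZ_\tau-Z_nv_\tau).
\end{equation}
Let $\phi$ be a smooth tangent field on $\G$. Extend $\phi$ and $n$ smoothly to $\overline\Omega$, and let $\mathrm r$ be a smooth function with $\mathrm r=0$ and $\nb\mathrm r=n$ on $\G$. Then
\begin{equation}\label{A.ext}
(\mathcal E\phi)_i=\D_j\big(\mathrm r\,(n_j\phi_i-n_i\phi_j)\big)
\end{equation}
is divergence-free and equals $\phi$ on $\G$. The fields $X$ are obtained by applying $\mathcal E$ to a finite family that spans the tangent spaces of $\G$. By \eqref{A.far}, $\Lie_X$ preserves divergence-free tangent fields.

\emph{Traces and approximation.} The map $v\mapsto(\D_t^jv(0))_{j<m}$ is bounded from $H^{m+1/2}(\R\times\Omega)$ to $\prod H^{m-j}(\Omega)$ and from $H^m(\R\times\G)$ to $\prod H^{m-j-1/2}(\G)$. In both cases it has a bounded right inverse that preserves smoothness.

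Let $\|v\|_{m,T}<\infty$. Replace $v(t)$ by $v(\epsilon+(1-2\epsilon/T)t)$, mollify in time at scale $\epsilon$, and approximate the result by smooth fields in $C^m([0,T];H^m)$. This gives smooth $v^\nu\to v$ in $H^m(Q)$, hence uniformly, with $\limsup\|v^\nu\|_{m,T}\le\|v\|_{m,T}$. A condition $v_n=0$ on $\G_0$ can be kept at each step. On the boundary, if $\an v_m<\infty$, the same procedure gives $\an{v^\nu-v}_{m-1}\to0$ and $\limsup\an{v^\nu}_m\le\an v_m$.

\end{document}
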